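\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cvd}{\;\xrightarrow[R\to\infty]{\text{(d)}}\;}

\begin{document}

\title[Mutations of a long recombining chromosome]{Asymptotic results on the
mutations of a long recombining chromosome}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
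We find the limit law of the number of mutations, and of every local statistic
of a sample of DNA sequences, in the coalescent with recombination when the
length $R$ of the sequences tends to infinity. The limit is Gaussian. In
general the scale is $\sqrt{R\log R}$, and the limiting variance is only one
half of the value given by the second moment. In the site frequency spectrum,
the singletons alone behave in this way. As applications we obtain the
asymptotic distribution of Watterson's estimator, and an estimator of the
mutation rate that converges at the optimal rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Genomic data often consist of a few very long sequences. The standard neutral
model for such data is the coalescent with recombination of Hudson
\cite{H83}, see also \cite{GM}. Each site has a Kingman genealogy, and
recombination makes this genealogy vary along the chromosome. Most estimators
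in use are built from sums of local quantities. Examples are Watterson's
estimator \cite{W}, the site frequency spectrum, and composite likelihoods
based on neighbouring sites \cite{H01}.

Such estimators are known to be consistent in wide generality when the length
of the sequences grows. Confidence intervals require their asymptotic
distribution. To our knowledge no limit law has been proved in this regime,
even for Watterson's estimator and two sequences. There are two obstacles. The
genealogies do not form a Markov process along the chromosome, and their
correlations decay like the inverse of the distance, so they are not summable.

We solve this problem for all local statistics. The central limit theorem in
its usual form, where one divides by the standard deviation and obtains a
standard Gaussian limit, turns out to be false.

\subsection{The coalescent with recombination and local statistics}

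Fix a sample size $n\ge2$, a recombination rate $\rho>0$ and a mutation rate
$\theta>0$. Write $[n]=\{1,\dots,n\}$. The chromosome is a bounded interval
$I=[a,b)$, and time runs backward. The state at time $t$ is a pair
$X^I_t=(\pi_t,\cd_t)$.

The first component is a finite partition of $[n]\times I$. Two points $(i,z)$
and $(j,z')$ are in the same block when site $z$ of sequence $i$ and site $z'$
of sequence $j$ are carried by the same ancestor. We write $\pi_t(z)$ for the
partition of $[n]$ induced at site $z$. The second component is a finite set of
pairs $(z,\sigma)$, each recording a mutation at site $z$ inherited by the
sequences in $\sigma\subset[n]$.

Initially the blocks are the sets $\{i\}\times I$ and $\cd_0=\emptyset$. The
transitions are the following.
\begin{itemize}
\item Each pair of blocks merges at rate $1$.
\item Each block is cut at $z\in I$ at rate $\rho\,dz$. It is then replaced by
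its parts with sites $<z$ and $\ge z$, an empty part being discarded.
\item For $z\in I$ and each class $\sigma\ne[n]$ of $\pi_t(z)$, the pair
$(z,\sigma)$ is added to $\cd_t$ at rate $\theta\,dz$.
\end{itemize}
In the usual units of population genetics, the scaled rates per unit length
are $2\rho$ and $2\theta$. The observed data are $\cd_\infty$.

These rules show that $\pi_t(z)$ is a Kingman coalescent for each $z$. They
also give the \emph{consistency} property: for an interval $J\subset I$, the
restriction $X^J$ of $X^I$ is a Markov process in the filtration of $X^I$, and
it follows the same rules on $J$.

Let $w\ge1$ be an integer. A \emph{local statistic} of width $w$ is a real
measurable function $F$ of the data on $[0,w)$ such that
\[
|F(\cd)|\le C(1+\#\cd)^p\quad\text{for some }C,p\ge0 .
\]
For an integer $R\geq2$ we run the process on $[0,R+w)$, with filtration
$(\cf_t)$. Let $F_k$ be the value of $F$ on the data in the window
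$I_k=[k,k+w)$, shifted to the origin. We study
\[
S_R(F)=\sum_{k=0}^{R-1}\big(F_k-\E[F_k]\big).
\]
Since $w$ can be increased without changing $F_k$, any finite family of local
statistics may be given a common width.

The behaviour of $S_R(F)$ is governed by the effect of duplicating one
sequence. For $i<j$, let $\E^{ij}$ refer to the process whose initial blocks
$i$ and $j$ have been merged. We set
\begin{equation}\label{eq:delta}
\delta_{ij}(F)=\E^{ij}[F_0]-\E[F_0].
\end{equation}
We regard $\delta(F)=(\delta_{ij}(F))_{i<j}$ as a Euclidean vector, with norm
$|\delta(F)|$.

\subsection{Known results}

\subsubsection{Large samples without recombination}
For a single Kingman tree, Watterson's estimator is asymptotically normal as
$n\to\infty$, with rate $1/\sqrt{\log n}$ \cite{W}. For Beta and related
coalescents, Delmas, Dhersin and Siri-J\'egousse \cite{DDS} found stable and
Gaussian limits for the number of mutations on a part of the tree. Kersting
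\cite{K} treated the whole Beta-coalescent tree.

\subsubsection{Second moments}
For $n=2$, the covariance of the coalescence times at two sites at distance $d$
equals $(x+18)/(x^2+13x+18)$ with $x=2\rho d$, see \cite{G,H83}. The variance
of the number of mutations is studied in \cite{H83,KH,PD}. It is of order
$R\log R$. Jenkins and Song \cite{JS} expanded the two-locus sampling
distribution in powers of the inverse distance. The leading term in our
Corollary \ref{cor:cov} is of the same nature as their first order term.

\subsubsection{Consistency and mixing}
Fearnhead \cite{Fe} and Wiuf \cite{Wi} proved the consistency of composite
likelihood estimators for long sequences, see the review \cite{LF}.
Depperschmidt, Pardoux and Pfaffelhuber \cite{DPP} showed that the process of
trees along the chromosome is mixing. The fact that two distant loci interact
only through ancestors carrying material from both, which we use in Section
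\ref{sec:two}, is exploited in \cite{DPP} and \cite{JFS}. Lambert, Mir\'o Pina
and Schertzer \cite{LMS} described the long-range structure of the stationary
partition for one sequence.

\subsubsection{Markov approximations}
The sequentially Markov coalescent \cite{MC} is a Markov approximation of the
process of trees. Segments shared by two sequences have been studied in this
approximation by renewal theory \cite{CWWP}, and Terhorst \cite{T} studies its
rates of forgetting. We work with the exact model.

\subsection{Main result}

Let $\cn$ be a standard Gaussian variable. Theorem \ref{th:main} states that
every local statistic $F$ satisfies
\[
\Var S_R(F)=\frac{|\delta(F)|^2}{\rho}\,R\log R+O(R)
\quad\text{and}\quad
\frac{S_R(F)}{\sqrt{R\log R}}\cvd\frac{|\delta(F)|}{\sqrt{2\rho}}\,\cn .
\]
In particular, if $\delta(F)\ne0$, then
\begin{equation}\label{eq:half}
\frac{S_R(F)}{\sqrt{\Var S_R(F)}}\cvd\frac{\cn}{\sqrt2}.
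\end{equation}
If $\delta(F)=0$, the ordinary central limit theorem holds at scale $\sqrt R$.
The limits at the two scales are independent.

Corollary \ref{cor:sfs} treats the site frequency spectrum. The number of
singletons fluctuates at scale $\sqrt{R\log R}$, and all the other entries at
scale $\sqrt R$. Consequently Watterson's estimator converges at rate
$\sqrt{\log R/R}$. For $n\ge3$, discarding the singletons gives the optimal
rate $1/\sqrt R$. Corollary \ref{cor:est} covers smooth estimating equations.
Throughout, $n$ is fixed and the population size is constant.

Here is an informal explanation of \eqref{eq:half}. At a small time $t$ the
sequences have been cut into pieces with length of order $1/t$. When two
overlapping pieces merge, the conditional expectation of $S_R(F)$ jumps by an
amount of order $1/t$. The mean number of jumps larger than $x$ is therefore of
order $R/x^2$. All the scales between $1$ and $R$ contribute equally to the
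variance, but jumps much larger than $\sqrt R$ are unlikely to occur. Half of
the logarithm is lost. The same loss of a factor two is known for billiards
with cusps \cite{BCD}.

The method is taken from \cite{DDS}. There the genealogy is explored jump by
jump, and the heavy-tailed jumps have a law that depends on the current state.
The transform of each jump is expanded, the remainders are summed along the
path, and an exponential martingale stopped at absorption gives the limit law.
We apply this scheme to the jumps of $\E[S_R(F)\mid\cf_t]$, whose tail exponent
is the critical value $2$. Working in time, rather than along the chromosome,
restores the Markov property. The new work lies in controlling the jumps that
affect distant windows simultaneously.

\subsection{Organization of the paper}

Section \ref{sec:one} bounds the jumps seen in one window. Section
\ref{sec:two} identifies the common jumps of two distant windows and gives the
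covariances. In Section \ref{sec:approx} we remove the times before $R^{-1/2}$
and estimate the leading part of what remains. The limit law of the resulting
martingale is found in Section \ref{sec:mart}. Section \ref{sec:main} contains
the main theorem and its statistical consequences.

The letters $c$ and $\kappa$ denote positive constants whose values may change.
They may depend on $n,\rho,\theta,w$, on the statistics and on the exponents
considered, but never on $R$, on time or on the positions of the windows.

\section{The jumps in one window}\label{sec:one}

Let $I$ be an interval of length $w$. Denote by $M^I_t$ the number of blocks of
$X^I_t$, and by $\mu^I$ the final number of mutations in $I$. Let $\zeta^I$ be
the first time at which $\pi_t(z)$ has a single class for every $z\in I$. No
mutation is added in $I$ after $\zeta^I$.

\begin{lem}\label{lem:mom}
Let $q\ge1$. For all $t\ge0$ we have $\E[(M^I_t)^q]\le c$ and
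$\P(\zeta^I>t)\le c\,\e^{-\kappa t}$. Whatever the initial state, the number of
future mutations in $I$ has $q$-th moment at most $c$.
\end{lem}

\begin{proof}
When $M^I=k$, it increases by one at rate at most $\rho wk$ and decreases by
one at rate $\binom k2$. It is thus dominated by the birth and death chain with
exactly these rates, which is in turn dominated by a Yule process. In
particular there is no explosion and Dynkin's formula applies to polynomials.
The generator of the chain maps $k^q$ to a function bounded above by $c-k^q$.
This gives the first bound.

The chain is reversible for the weights $p_k=(2\rho w)^k/k!$, $k\ge1$. Its mean
passage time from $k$ to $k-1$ is
\[
\frac{\sum_{j\ge k}p_j}{\binom k2p_k}\le\frac{\e^{2\rho w}}{\binom k2},
\]
which is summable. So the mean hitting time of $1$ is bounded uniformly in the
starting point, and by the Markov property this time has an exponential tail.
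Since $M^I_t=1$ implies $\zeta^I\le t$, the second bound follows.

Given the evolution of the partition, the number of future mutations is Poisson
with mean $\theta\int_I\ell(z)\,dz$. Here $\ell(z)$ is the length of a Kingman
tree with at most $n$ leaves. These lengths have bounded moments of every
order, and Jensen's inequality gives the last assertion.
\end{proof}

Let $F$ be a local statistic. Let $h(x)$ be the expectation of $F(\cd_\infty)$
for the process on $[0,w)$ started from $x=(\pi,\cd)$. By Lemma \ref{lem:mom},
\begin{equation}\label{eq:h}
|h(x)|\le c(1+\#\cd)^p .
\end{equation}
Moreover $h(x)=F(\cd)$ if $\pi(z)$ has a single class for every $z$. By
consistency,
\[
Z^k_t(F):=\E[F_k\mid\cf_t]=h(X^{I_k}_t),
\]
where the window is shifted to the origin. This martingale is piecewise
constant, is bounded in every $L^q$, and is constant after $\zeta^{I_k}$.

Let $\nu_t(de)$ be the rate measure of the possible transitions $e$ of the
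whole process in its state at time $t$. Let $\Delta^k_t(F)=\Delta^k_t(F,e)$ be
the change of $Z^k(F)$ that $e$ would produce. Since $Z^k(F)$ is a martingale
equal to its initial value plus the sum of its jumps, the compensator of these
jumps vanishes:
\begin{equation}\label{eq:centred}
\int\Delta^k_t(F)\,d\nu_t=0\quad\text{for almost every }t.
\end{equation}
For two local statistics $F$ and $G$, put
\[
\Gamma^{kl}_t(F,G)=\int\Delta^k_t(F)\Delta^l_t(G)\,d\nu_t,\qquad
\bar\Gamma^{kl}_t(F,G)=\int|\Delta^k_t(F)\Delta^l_t(G)|\,d\nu_t .
\]
The first quantity is the density of the predictable bracket of $Z^k(F)$ and
$Z^l(G)$. Hence
\begin{equation}\label{eq:bracket}
\Cov(F_k,G_l)=\int_0^\infty\E[\Gamma^{kl}_t(F,G)]\,dt .
\end{equation}

\begin{lem}\label{lem:jump}
For $q\ge1$ and all $k,l,t$, we have
\[
\E\int|\Delta^k_t(F)|^q\,d\nu_t\le c\,\e^{-\kappa t}
\quad\text{and}\quad
\|\bar\Gamma^{kl}_t(F,G)\|_4\le c\,\e^{-\kappa t}.
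\]
\end{lem}

\begin{proof}
The transitions that change $X^{I_k}$ have total rate at most $c(M^{I_k}_t)^2$,
and $\Delta^k_t(F)$ vanishes for the others. By \eqref{eq:h},
\[
|\Delta^k_t(F)|\le c(1+\mu^{I_k})^p\,\ind_{\{\zeta^{I_k}>t\}} .
\]
So both integrals are bounded by $\ind_{\{\zeta^{I_k}>t\}}$ times a polynomial
in $M^{I_k}_t$, $\mu^{I_k}$ and $\mu^{I_l}$. We conclude with H\"older's
inequality and Lemma \ref{lem:mom}.
\end{proof}

\section{Asymptotics for two distant windows}\label{sec:two}

Let $I$ and $J$ be disjoint intervals of length $w$. Let $r$ be $\rho$ times
the length of the gap between them. A \emph{link} is a block that meets both
$[n]\times I$ and $[n]\times J$. We denote by $L_t$ the number of links.

A cut or a mutation at $z$ can change $X^I$ only if $z\in I$. A merger changes
$X^I$ only if both blocks meet $[n]\times I$. Therefore
\begin{equation}\label{eq:common}
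\text{a transition that changes both $X^I$ and $X^J$ is a merger of two links.}
\end{equation}

\begin{lem}\label{lem:link}
For $r\ge2$ and $t\ge0$, we have
$\E[L_t(L_t-1)]\le c\,(\e^{-3rt/4}+r^{-7/4})$.
\end{lem}

\begin{proof}
At most one of the two parts of a cut block is a link. So $L$ increases only
when a block meeting just the first window merges with a block meeting just the
second. This raises $L$ by one, and it happens at rate at most
$\beta_t=M^I_tM^J_t$. On the other hand, each link is destroyed by a cut in the
gap at rate $r$. By Lemma \ref{lem:mom},
$\frac{d}{dt}\E[L_t]\le c-r\E[L_t]$. As $L_0=n$, we get
\[
\P(L_t\ge1)\le c\,(\e^{-rt}+r^{-1}).
\]
Since $L_t\le M^I_t$, H\"older's inequality gives
\[
\E[\beta_tL_t]\le\|\beta_tM^I_t\|_4\,\P(L_t\ge1)^{3/4}
\le c\,(\e^{-3rt/4}+r^{-3/4}).
\]
Finally,
\[
\frac{d}{dt}\E[L_t(L_t-1)]\le2\E[\beta_tL_t]-2r\,\E[L_t(L_t-1)],
\]
and integrating this inequality proves the lemma.
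\end{proof}

Let $k<l$ and $i<j$. We denote by $A^{ij}_{kl}(t)$ the following event:
throughout $[0,t]$, each of the sets $\{i\}\times[k,l+w)$ and
$\{j\}\times[k,l+w)$ lies within a single block, and these two blocks are
distinct. This situation ends when one of the two blocks is cut in $[k,l+w)$,
or when they merge. Hence
\begin{equation}\label{eq:PA}
\P(A^{ij}_{kl}(t))=\e^{-\lambda_{l-k}t},\quad\text{where}\quad
\lambda_m=2\rho(m+w)+1 .
\end{equation}
The next result says that, up to a summable error, the common jumps of two
windows are mergers of two sampled sequences that are still intact.

\begin{prop}\label{prop:two}
For all $k<l$,
\[
\int_0^\infty\E\Big|\Gamma^{kl}_t(F,G)-\sum_{i<j}\delta_{ij}(F)\delta_{ij}(G)
\ind_{A^{ij}_{kl}(t)}\Big|\,dt\le c\,(l-k)^{-5/4}.
\]
The same bound holds with $\bar\Gamma^{kl}_t$ and
$|\delta_{ij}(F)\delta_{ij}(G)|$ in place of $\Gamma^{kl}_t$ and
$\delta_{ij}(F)\delta_{ij}(G)$.
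\end{prop}

\begin{proof}
Let $W_t$ be the difference inside the absolute value, in either version. By
Lemma \ref{lem:jump} and \eqref{eq:PA}, we have
$\|W_t\|_4\le c\,\e^{-\kappa t}$. This settles the case of bounded $l-k$. We
may therefore assume that $r=\rho(l-k-w)\ge2$, and we take $I=I_k$, $J=I_l$.

By \eqref{eq:common}, and since $A^{ij}_{kl}(t)$ provides two links, $W_t=0$
when $L_t\le1$.

Let $\cc_t$ be the event that during $[0,t]$ neither $X^I$ nor $X^J$ has
changed and $L$ has not increased. As long as this holds, each window has $n$
blocks, so it ceases to hold at a bounded rate. Thus $\P(\cc_t^c)\le ct$.

We claim that $W_t=0$ on $\cc_t$. Indeed, on $\cc_t$ both windows are in their
initial state. The block of sequence $i$ remains a link, and contains
$\{i\}\times[k,l+w)$, until it is cut in the gap. No new link is created, and
no two links have merged. So the pairs of links at time $t$ correspond exactly
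to the pairs $i<j$ for which $A^{ij}_{kl}(t)$ holds. By \eqref{eq:delta},
merging such a pair changes $Z^k(F)$ by $\delta_{ij}(F)$ and $Z^l(G)$ by
$\delta_{ij}(G)$. With \eqref{eq:common}, this proves the claim.

H\"older's inequality now gives
\[
\E|W_t|\le c\,\e^{-\kappa t}\min\big(t,\P(L_t\ge2)\big)^{3/4}.
\]
Put $s=4r^{-1}\log r$. For $t\ge s$, Lemma \ref{lem:link} yields
$\P(L_t\ge2)\le c\,r^{-7/4}$. Therefore
\[
\int_0^\infty\E|W_t|\,dt\le c\,s^{7/4}+c\,r^{-21/16}\le c\,r^{-5/4}.\qedhere
\]
\end{proof}

Combining this with \eqref{eq:bracket} and \eqref{eq:PA}, we obtain the
following estimates.

\begin{cor}\label{cor:cov}
Let $m=|l-k|\ge1$ and $s\ge0$. Then
\begin{align}
\Cov(F_k,G_l)&=\frac{\delta(F)\cdot\delta(G)}{2\rho m}+O(m^{-5/4}),
\label{eq:cov}\\
\int_s^\infty\E[\bar\Gamma^{kl}_t(F,G)]\,dt
&\le|\delta(F)|\,|\delta(G)|\,\frac{\e^{-2\rho ms}}{2\rho m}+c\,m^{-5/4}.
\label{eq:abs}
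\end{align}
\end{cor}

In particular, when $\delta(G)=0$, the series
\begin{equation}\label{eq:tau}
\tau^2(G)=\Var(G_0)+2\sum_{m\ge1}\Cov(G_0,G_m)
\end{equation}
converges absolutely, and $\Var S_R(G)/R\to\tau^2(G)$.

We also need a law of large numbers at a fixed time.

\begin{lem}\label{lem:lln}
Fix $t\geq 0$ and an integer $m\ge0$. Let $g$ be a measurable function of the
state on $[0,m+w)$. Let $g_k$ be its value at time $t$ on the interval
$[k,k+m+w)$, shifted to the origin. If $\E|g_0|<\infty$, then
$R^{-1}\sum_{k=0}^{R-1-m}g_k$ converges to $\E[g_0]$ in $L^1$.
\end{lem}

\begin{proof}
The $g_k$ have a common law, so by truncation we may assume $|g|\le1$. Let $P$
be the semigroup of the process on an interval of length $m+w$. For $s\le t$,
the martingale $\E[g_k\mid\cf_s]$ equals $P_{t-s}g$ evaluated at the state of
$[k,k+m+w)$ at time $s$. It is absolutely continuous between the jumps of this
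state, and its jumps have size at most $2$. The covariance of $g_k$ and $g_l$
is therefore the expected sum of the products of the common jumps.

We apply \eqref{eq:common} and Lemma \ref{lem:link} with $w$ replaced by $m+w$.
For $r=\rho(l-k-m-w)\ge2$, they give
\[
|\Cov(g_k,g_l)|\le2\int_0^t\E[L_s(L_s-1)]\,ds\le c\,(r^{-1}+t\,r^{-7/4}).
\]
This tends to $0$ as $l-k\to\infty$, so the convergence holds in $L^2$.
\end{proof}

\section{First approximation of the statistic}\label{sec:approx}

We set
\[
Z_t(F)=\sum_{k=0}^{R-1}\big(Z^k_t(F)-Z^k_0(F)\big),\qquad
\Delta_t(F)=\sum_{k=0}^{R-1}\Delta^k_t(F),
\]
so that $S_R(F)=Z_\infty(F)$. We also set
\[
t_R=R^{-1/2},\qquad a_R=\sqrt{R\log R}.
\]
The times before $t_R$ carry half of the variance, but they are negligible in
$L^1$.

\begin{lem}\label{lem:early}
We have $\E|Z_{t_R}(F)|\le c\sqrt R$.
\end{lem}

\begin{proof}
The left-hand side is at most
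$\sum_k\int_0^{t_R}\E\int|\Delta^k_t(F)|\,d\nu_t\,dt$. By Lemma
\ref{lem:jump}, this is at most $cRt_R$.
\end{proof}

According to Proposition \ref{prop:two}, the bracket accumulated after $t_R$ is
mainly described by the variables
\[
U^{ij}=\sum_{0\le k<l<R}\int_{t_R}^\infty\ind_{A^{ij}_{kl}(t)}\,dt .
\]

\begin{lem}\label{lem:U}
For $i<j$, the ratio $U^{ij}/a_R^2$ converges to $1/(4\rho)$ in $L^2$.
\end{lem}

\begin{proof}
We have $\sum_{m\ge1}\e^{-2\rho mt}/m=\log(1/t)+O(1)$ for $t\le1$. So
\eqref{eq:PA} gives
\[
\E[U^{ij}]=\sum_{m=1}^{R-1}(R-m)\frac{\e^{-\lambda_mt_R}}{\lambda_m}
=\frac{R\log R}{4\rho}+O(R).
\]
To bound the variance, consider $A=A^{ij}_{k,k+m}(t)$ and
$A'=A^{ij}_{k',k'+m'}(t')$. We distinguish two cases.

Suppose first that $[k,k+m+w)$ and $[k',k'+m'+w)$ are disjoint. Cuts in these
two intervals are distinct transitions. Hence, while the situations defining
$A$ and $A'$ both last, one of them ends at rate at least
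$\lambda_m+\lambda_{m'}-1$. It follows that
$\P(A\cap A')\le\P(A)\P(A')\,\e^{t\wedge t'}$, and so
\[
\Cov(\ind_A,\ind_{A'})\le t\,\e^{-(\lambda_m-1)t}\,\e^{-\lambda_{m'}t'}.
\]
The integral over $t$ and $t'$ is at most $c/(m^2m')$. The sum over
$k,k',m,m'$ is at most $cR^2\log R$.

Suppose now that the two intervals overlap. Given $k$, $m$ and $m'$, this
leaves at most $m+m'+2w$ values of $k'$. We use
\[
\P(A\cap A')\le\sqrt{\P(A)\P(A')}\le\e^{-\rho mt-\rho m't'} .
\]
The total contribution of these terms is at most
\[
cR\sum_{1\le m,m'<R}(m+m')\frac{\e^{-\rho(m+m')t_R}}{mm'}
\le c\,\frac{R\log R}{t_R}.
\]
Thus $\Var U^{ij}\le cR^2\log R=o(a_R^4)$.
\end{proof}

\section{Limit distribution of the approximating martingale}\label{sec:mart}

For a function $\varphi_t(e)$ of time and of the transition, we write
\[
\ci_s[\varphi]=\int_s^\infty dt\int\varphi_t\,d\nu_t .
\]
The following lemma is the exponential martingale step of \cite[Section
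3]{DDS}, written in continuous time and with Fourier transforms. In this
Gaussian form it is classical \cite[Chapter VIII]{JSh}. We include the short
proof.

\begin{lem}\label{lem:exp}
For each $R$, let $Y$ be a piecewise constant process with $Y_0=0$ and finitely
many jumps. Suppose that it jumps by $y_t(e)$ when the transition $e$ occurs at
time $t$, where $y$ is predictable and $\int y_t\,d\nu_t=0$ for almost every
$t$. Suppose also that, as $R\to\infty$,
\begin{enumerate}
\item[(a)] $\ci_0[y^2]$ converges in probability to a constant $v$;
\item[(b)] $\E\,\ci_0[y^2\ind_{\{|y|>\varepsilon\}}]\to0$ for every
$\varepsilon>0$.
\end{enumerate}
Then $Y_\infty$ converges in distribution to $\sqrt v\,\cn$.
\end{lem}

\begin{proof}
Fix a real number $u$. Put $V_t=\int_0^t\int y_s^2\,d\nu_s\,ds$ and
\[
\Psi_t=\int_0^t\!\!\int(\e^{\mathrm iuy_s}-1)\,d\nu_s\,ds
=\int_0^t\!\!\int(\e^{\mathrm iuy_s}-1-\mathrm iuy_s)\,d\nu_s\,ds .
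\]
Then $\exp(\mathrm iuY_t-\Psi_t)$ is a local martingale, and
$|\Psi_t|\le u^2V_t/2$. Stopped at $T=\inf\{t:V_t>v+1\}$, it is bounded. Hence
$\E[\exp(\mathrm iuY_T-\Psi_T)]=1$. By (a), $\P(T=\infty)\to1$. By Taylor's
formula,
\[
\Big|\Psi_\infty+\frac{u^2}2V_\infty\Big|
\le\frac{|u|^3\varepsilon}6V_\infty
+u^2\,\ci_0[y^2\ind_{\{|y|>\varepsilon\}}].
\]
So $\Psi_T\to-u^2v/2$ in probability. Bounded convergence then gives
$\E[\e^{\mathrm iuY_\infty}]\to\e^{-u^2v/2}$.
\end{proof}

\begin{theo}\label{th:mart}
Let $F$ and $G$ be local statistics with $\delta(G)=0$. Then
\[
\frac{Z_\infty(F)-Z_{t_R}(F)}{a_R}+\frac{Z_\infty(G)}{\sqrt R}
\cvd\Big(\frac{|\delta(F)|^2}{2\rho}+\tau^2(G)\Big)^{1/2}\cn .
\]
\end{theo}

\begin{proof}
We apply Lemma \ref{lem:exp} with
\[
y_t=\ind_{\{t>t_R\}}\frac{\Delta_t(F)}{a_R}+\frac{\Delta_t(G)}{\sqrt R}.
\]
These jumps are centred by \eqref{eq:centred}, and there are none after
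$\zeta^{[0,R+w)}$. It remains to check (a) and (b).

\medskip\noindent\textbf{Convergence of the bracket.}
We expand $y^2$ into three terms. First,
\[
\ci_{t_R}[\Delta(F)^2]=\sum_{k,l}\int_{t_R}^\infty\Gamma^{kl}_t(F,F)\,dt .
\]
We use Lemma \ref{lem:jump} for $k=l$ and Proposition \ref{prop:two} for
$k\ne l$. They give
\[
\E\Big|\ci_{t_R}[\Delta(F)^2]-2\sum_{i<j}\delta_{ij}(F)^2U^{ij}\Big|\le cR .
\]
By Lemma \ref{lem:U}, $\ci_{t_R}[\Delta(F)^2]/a_R^2$ converges in $L^1$ to
$|\delta(F)|^2/(2\rho)$.

Next, since $\delta(G)=0$, Lemma \ref{lem:jump} and \eqref{eq:abs} give
\[
\E\,\ci_0[|\Delta(F)\Delta(G)|]\le cR=o(a_R\sqrt R).
\]
So the cross term is negligible.

Finally, consider
\[
\frac1R\,\ci_0[\Delta(G)^2]
=\frac1R\sum_{k,l}\int_0^\infty\Gamma^{kl}_t(G,G)\,dt .
\]
By \eqref{eq:abs}, the terms with $|k-l|>m_0$ contribute at most
$c\,m_0^{-1/4}$ in $L^1$. Now fix $m\le m_0$. By consistency,
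$\Gamma^{k,k+m}_t(G,G)$ is a fixed function of the shifted state of
$[k,k+m+w)$ at time $t$, so Lemma \ref{lem:lln} applies to it. Lemma
\ref{lem:jump} allows us to integrate in $t$ by dominated convergence. With
\eqref{eq:bracket}, we get
\[
\frac1R\sum_{k=0}^{R-1-m}\int_0^\infty\Gamma^{k,k+m}_t(G,G)\,dt
\longrightarrow\Cov(G_0,G_m)\quad\text{in }L^1 .
\]
Letting $m_0\to\infty$, we find that $\ci_0[\Delta(G)^2]/R\to\tau^2(G)$ in
$L^1$. This proves (a), with $v=|\delta(F)|^2/(2\rho)+\tau^2(G)$.

\medskip\noindent\textbf{The large jumps.}
For real $x$ and $x'$ we have
\[
(x+x')^2\ind_{\{|x+x'|>2\varepsilon\}}
\le4x^2\ind_{\{|x|>\varepsilon\}}+4x'^2\ind_{\{|x'|>\varepsilon\}} .
\]
So we may treat the two terms of $y$ separately. Let $(H,b,s)$ be either
$(F,a_R,t_R)$ or $(G,\sqrt R,0)$. We must show that
\begin{equation}\label{eq:lind}
b^{-2}\,\E\,\ci_s\big[\Delta(H)^2\ind_{\{|\Delta(H)|>\varepsilon b\}}\big]
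\longrightarrow0 .
\end{equation}

Fix $\eta\in(0,1/2)$ and put $N=\lfloor R^{1/2-\eta}\rfloor$. Divide
$\{0,\dots,R-1\}$ into consecutive groups of $N$ indices, the last one possibly
shorter. Let $D_j$ be the sum of $|\Delta^k(H)|$ over the $j$-th group. Set
\[
D=\sum_jD_j,\qquad B=\sum_{j\ne j'}D_jD_{j'} .
\]
If $\max_jD_j\le D/2$, then $\sum_jD_j^2\le D^2/2$, and so $D^2\le2B$.
Otherwise $D<2\max_jD_j$. As $|\Delta(H)|\le D$, it follows that
\begin{equation}\label{eq:split}
\Delta(H)^2\ind_{\{|\Delta(H)|>\varepsilon b\}}
\le2B+4\sum_jD_j^2\ind_{\{D_j>\varepsilon b/2\}} .
\end{equation}

Choose $q>2$ with $\eta(q-1)>1/2$. We have
$\sum_jD_j^q\le N^{q-1}\sum_k|\Delta^k(H)|^q$. By Lemma \ref{lem:jump}, and
since $b\ge\sqrt R$ for $R\ge3$, the last sum in \eqref{eq:split} contributes
to \eqref{eq:lind} at most
\[
c\,\varepsilon^{2-q}b^{-q}RN^{q-1}
\le c\,\varepsilon^{2-q}R^{1/2-\eta(q-1)}\longrightarrow0 .
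\]

For the term $B$, note that at most $R\min(1,m/N)$ pairs $(k,k+m)$ lie in two
different groups. Hence \eqref{eq:abs} gives
\[
\E\,\ci_s[B]\le cR\sum_{m=1}^{R}\min\Big(1,\frac mN\Big)
\Big(|\delta(H)|^2\frac{\e^{-2\rho ms}}m+m^{-5/4}\Big),
\]
with $c$ independent of $\eta$. For $H=G$, this is at most $cRN^{-1/4}=o(R)$.
For $H=F$, it is at most
\[
cR\Big(1+\log\frac1{Nt_R}\Big)\le cR\,(1+\eta\log R).
\]
In both cases the upper limit of the left-hand side of \eqref{eq:lind} is at
most $c\eta$. Since $\eta$ is arbitrary, (b) holds.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Recall the definitions \eqref{eq:delta} of $\delta$ and \eqref{eq:tau} of
$\tau^2$. Let $\cn$ and $\cn'$ be independent standard Gaussian variables.

\begin{theo}\label{th:main}
Let $n\ge2$ and $\rho,\theta>0$. Let $F$ and $G$ be local statistics with
$\delta(G)=0$.
\begin{enumerate}
\item We have
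\[
\Var S_R(F)=\frac{|\delta(F)|^2}\rho\,R\log R+O(R),\qquad
\Var S_R(G)=\tau^2(G)R+o(R).
\]
\item The following joint convergence holds:
\[
\Big(\frac{S_R(F)}{\sqrt{R\log R}},\,\frac{S_R(G)}{\sqrt R}\Big)
\cvd\Big(\frac{|\delta(F)|}{\sqrt{2\rho}}\,\cn,\;\tau(G)\,\cn'\Big).
\]
\item If $\delta(F)\ne0$, then $S_R(F)/\sqrt{\Var S_R(F)}$ converges in
distribution to the centred Gaussian law with variance $1/2$.
\end{enumerate}
\end{theo}

\begin{proof}
We have $\Var S_R(F)=R\Var(F_0)+2\sum_{m=1}^{R-1}(R-m)\Cov(F_0,F_m)$, so (1)
follows from \eqref{eq:cov}. By Lemma \ref{lem:early}, $Z_{t_R}(F)/a_R$ tends
to $0$ in $L^1$. Apply Theorem \ref{th:mart} to $uF$ and $u'G$ for real $u$ and
$u'$. The Cram\'er--Wold theorem then gives (2). Statement (3) follows from (1)
and (2).
\end{proof}

As $S_R$ and $\delta$ are linear, (2) extends at once to vectors of statistics.

For $1\le b\le n-1$, let $\xi_b$ be the number of mutations in $[0,R)$ carried
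by exactly $b$ sequences. Let $K_R=\sum_b\xi_b$ be the total number of
mutations. Let $\cl_R$ be the integral over $z\in[0,R)$ of the length of the
tree at $z$. Put $h_n=\sum_{b=1}^{n-1}1/b$. We consider Watterson's estimator
and, for $n\ge3$, its version without singletons:
\[
\hat\theta_R=\frac{K_R}{2h_nR},\qquad
\tilde\theta_R=\frac{K_R-\xi_1}{2(h_n-1)R}.
\]
The second one was proposed by Achaz \cite{A} as a protection against
sequencing errors.

\begin{cor}\label{cor:sfs}
Let $s_n^2=n/((n-1)\rho)$.
\begin{enumerate}
\item The vector
\[
\Big(\frac{\xi_1-2\theta R}{\sqrt{R\log R}},\
\Big(\frac{\xi_b-2\theta R/b}{\sqrt R}\Big)_{2\le b\le n-1}\Big)
\]
converges in distribution to a non-degenerate centred Gaussian vector. Its
first coordinate has variance $\theta^2s_n^2$ and is independent of the others.
\item We have
\[
\frac{\cl_R-2h_nR}{\sqrt{R\log R}}\cvd s_n\,\cn,\qquad
\sqrt{\frac R{\log R}}\,(\hat\theta_R-\theta)\cvd\frac{\theta s_n}{2h_n}\,\cn .
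\]
\item For $n\ge3$, $\sqrt R\,(\tilde\theta_R-\theta)$ converges in distribution
to a centred Gaussian law with positive variance.
\end{enumerate}
\end{cor}

\begin{proof}
Let $F^b$ count the mutations in $[0,1)$ with exactly $b$ carriers. In a
Kingman tree with $N$ leaves, the branches subtending $b$ leaves have mean
total length $2/b$ for $1\le b\le N-1$, see \cite{Fu}. Thus
$\E[F^b_0]=2\theta/b$ and $S_R(F^b)=\xi_b-2\theta R/b$.

Under $\E^{ij}$, the tree at each site is a Kingman tree with $n-1$ leaves, one
of which counts twice. By exchangeability, a branch subtending $b$ of these
leaves contains the double leaf with probability $b/(n-1)$. For
$2\le b\le n-1$ we get
\[
\E^{ij}[F^b_0]=\theta\Big(\frac2b\cdot\frac{n-1-b}{n-1}
+\frac2{b-1}\cdot\frac{b-1}{n-1}\Big)=\frac{2\theta}b .
\]
Similarly $\E^{ij}[F^1_0]=2\theta(n-2)/(n-1)$. Therefore
\[
\delta_{ij}(F^1)=-\frac{2\theta}{n-1},\qquad
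\delta(F^b)=0\quad\text{for }b\ge2 .
\]
In particular $|\delta(F^1)|^2/(2\rho)=\theta^2s_n^2$, and Theorem
\ref{th:main} gives the convergence in (1).

Given the trees, the $\xi_b$ are independent Poisson variables. The conditional
variance formula then yields
\[
\tau^2\Big(\sum_{b\ge2}u_bF^b\Big)\ge\sum_{b\ge2}\frac{2\theta}b\,u_b^2 ,
\]
so the limit is non-degenerate. The assertions on $\hat\theta_R$ and
$\tilde\theta_R$ follow from (1). The one on $\cl_R$ follows too, because
$\E[(K_R-\theta\cl_R)^2]=\theta\E[\cl_R]=O(R)$.
\end{proof}

\begin{rem}
The rate in (3) cannot be improved. The law of the trees does not depend on
$\theta$, and given the trees the mutations form a Poisson process. So the
relative entropy between the laws of the data on $[0,R)$ under $\theta$ and
$\theta'$ is at most
\[
\E[\cl_R]\,\big(\theta\log(\theta/\theta')-\theta+\theta'\big).
\]
For $\theta'=\theta+uR^{-1/2}$, this tends to $h_nu^2/\theta$. By Pinsker's
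inequality, for small $u\neq0$ no test separates these two values with
vanishing error. Hence no estimator has an error $o(R^{-1/2})$ in probability
at both.
\end{rem}

We end with estimating equations. The score equations of composite likelihoods
that involve only sites within a bounded distance are of this type, whenever
they satisfy the smoothness assumption below.

Let $\vartheta_0\in\mathbb R^d$. For $\vartheta$ in a ball around
$\vartheta_0$, let $\psi(\vartheta)$ be a vector of $d$ local statistics of
width $w$. Assume that $\psi$ is twice continuously differentiable in
$\vartheta$. Assume also that $\psi$ and its first two derivatives are bounded
by $C(1+\#\cd)^p$, uniformly on the ball.

\begin{cor}\label{cor:est}
Suppose that $\E[\psi_0(\vartheta_0)]=0$ and that the matrix
$Q=\E[\partial_\vartheta\psi_0(\vartheta_0)]$ is invertible. Let
$\hat\vartheta_R$ converge in probability to $\vartheta_0$, and solve
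$\sum_{k<R}\psi_k(\vartheta)=0$ with probability tending to one. Put
$v_{ij}=Q^{-1}\delta_{ij}(\psi(\vartheta_0))\in\mathbb R^d$.
\begin{enumerate}
\item The vector $\sqrt{R/\log R}\,(\hat\vartheta_R-\vartheta_0)$ converges in
distribution to the centred Gaussian law with covariance matrix
$(2\rho)^{-1}\sum_{i<j}v_{ij}v_{ij}^{\mathsf T}$. If $\psi$ is invariant under
relabelling of the sequences, this matrix has rank at most one.
\item If $u\in\mathbb R^d$ is orthogonal to all the $v_{ij}$, then
\[
\sqrt R\;u\cdot(\hat\vartheta_R-\vartheta_0)
\cvd\tau\big(u\cdot Q^{-1}\psi(\vartheta_0)\big)\,\cn .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $\epsilon_R=\sqrt{\log R/R}$ and
$Q_R=R^{-1}\sum_{k<R}\partial_\vartheta\psi_k(\vartheta_0)$. By Theorem
\ref{th:main}(1), both $Q_R-Q$ and $S_R(\psi(\vartheta_0))/R$ are
$O_\P(\epsilon_R)$. The average of the bounds on the second derivatives has
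bounded mean. Taylor's formula therefore gives
\[
0=R^{-1}S_R(\psi(\vartheta_0))+Q_R(\hat\vartheta_R-\vartheta_0)
+O_\P(|\hat\vartheta_R-\vartheta_0|^2).
\]
Since $\hat\vartheta_R$ is consistent, we deduce first that
$\hat\vartheta_R-\vartheta_0=O_\P(\epsilon_R)$, and then that
\[
\hat\vartheta_R-\vartheta_0
=-R^{-1}S_R\big(Q^{-1}\psi(\vartheta_0)\big)+O_\P(\epsilon_R^2).
\]
As $\epsilon_R^2=o(R^{-1/2})$, both limits follow from Theorem
\ref{th:main}(2). If $\psi$ is invariant under relabelling, all the $v_{ij}$
are equal, which gives the assertion on the rank.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G.~Achaz. Testing for neutrality in samples with sequencing errors.
\emph{Genetics}, 179:1409--1424, 2008.

\bibitem{BCD} P.~B\'alint, N.~Chernov, and D.~Dolgopyat. Limit theorems for
dispersing billiards with cusps. \emph{Comm. Math. Phys.}, 308:479--510, 2011.

\bibitem{CWWP} S.~Carmi, P.~R. Wilton, J.~Wakeley, and I.~Pe'er. A renewal
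theory approach to IBD sharing. \emph{Theor. Popul. Biol.}, 97:35--48, 2014.

\bibitem{DDS} J.-F. Delmas, J.-S. Dhersin, and A.~Siri-J\'egousse. Asymptotic
results on the length of coalescent trees. \emph{Ann. Appl. Probab.},
18:997--1025, 2008.

\bibitem{DPP} A.~Depperschmidt, \'E.~Pardoux, and P.~Pfaffelhuber. A mixing
tree-valued process arising under neutral evolution with recombination.
\emph{Electron. J. Probab.}, 20, 2015.

\bibitem{Fe} P.~Fearnhead. Consistency of estimators of the population-scaled
recombination rate. \emph{Theor. Popul. Biol.}, 64:67--79, 2003.

\bibitem{Fu} Y.-X. Fu. Statistical properties of segregating sites.
\emph{Theor. Popul. Biol.}, 48:172--197, 1995.

\bibitem{G} R.~C. Griffiths. Neutral two-locus multiple allele models with
recombination. \emph{Theor. Popul. Biol.}, 19:169--186, 1981.

\bibitem{GM} R.~C. Griffiths and P.~Marjoram. An ancestral recombination graph.
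In \emph{Progress in Population Genetics and Human Evolution}, pages 257--270.
Springer, 1997.

\bibitem{H83} R.~R. Hudson. Properties of a neutral allele model with
intragenic recombination. \emph{Theor. Popul. Biol.}, 23:183--201, 1983.

\bibitem{H01} R.~R. Hudson. Two-locus sampling distributions and their
application. \emph{Genetics}, 159:1805--1817, 2001.

\bibitem{JSh} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic
Processes}. Springer, second edition, 2003.

\bibitem{JFS} P.~A. Jenkins, P.~Fearnhead, and Y.~S. Song. Tractable diffusion
and coalescent processes for weakly correlated loci. \emph{Electron. J.
Probab.}, 20, 2015.

\bibitem{JS} P.~A. Jenkins and Y.~S. Song. Closed-form two-locus sampling
distributions: accuracy and universality. \emph{Genetics}, 183:1087--1103,
2009.

\bibitem{KH} N.~Kaplan and R.~R. Hudson. The use of sample genealogies for
studying a selectively neutral $m$-loci model with recombination. \emph{Theor.
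Popul. Biol.}, 28:382--396, 1985.

\bibitem{K} G.~Kersting. The asymptotic distribution of the length of
Beta-coalescent trees. \emph{Ann. Appl. Probab.}, 22:2086--2107, 2012.

\bibitem{LMS} A.~Lambert, V.~Mir\'o Pina, and E.~Schertzer. Chromosome
painting: how recombination mixes ancestral colors. \emph{Ann. Appl. Probab.},
31:826--864, 2021.

\bibitem{LF} F.~Larribe and P.~Fearnhead. On composite likelihoods in
statistical genetics. \emph{Statist. Sinica}, 21:43--69, 2011.

\bibitem{MC} G.~A.~T. McVean and N.~J. Cardin. Approximating the coalescent
with recombination. \emph{Phil. Trans. R. Soc. B}, 360:1387--1393, 2005.

\bibitem{PD} A.~Pluzhnikov and P.~Donnelly. Optimal sequencing strategies for
surveying molecular genetic diversity. \emph{Genetics}, 144:1247--1262, 1996.

\bibitem{T} J.~Terhorst. Rates of forgetting for the sequentially Markov
coalescent. arXiv:2604.20629, 2026.

\bibitem{W} G.~A. Watterson. On the number of segregating sites in genetical
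models without recombination. \emph{Theor. Popul. Biol.}, 7:256--276, 1975.

\bibitem{Wi} C.~Wiuf. Consistency of estimators of population scaled parameters
using composite likelihood. \emph{J. Math. Biol.}, 53:821--841, 2006.

\end{thebibliography}

\end{document}
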